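\documentclass[aps,prb,onecolumn,notitlepage,amssymb,amsmath,12pt,tightenlines,nofootinbib]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{Limiting velocity of domain walls in weak ferromagnets with unequal exchange stiffnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Field-driven domain walls are studied in the full two-sublattice equations of a weak ferromagnet, for any positive ratio $\kappa=A'/A$ of the two exchange stiffnesses. For a small anisotropy parameter $p$ and weak damping, it is proved that Zvezdin's maximum velocity $c(1-\sqrt p)$ is correct only at $\kappa=1$. For $\kappa\le1$ the function $v(H)$ has a maximum $c(1-\sigma\sqrt p)$, to leading order in $p$, followed by a section of negative differential mobility. The coefficient $\sigma$ is given by a minimax formula and satisfies $3-2\sqrt\kappa\le\sigma^2\le3-2\kappa$. For every $\kappa>1$ there are faster walls, and for $\kappa\ge5$ there are localized walls that move steadily faster than the magnon velocity $c$.
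\end{abstract}

\maketitle

\section{}

We use the model of a rhombic weak ferromagnet considered by Zvezdin~\cite{Z}. If the sublattice magnetizations are $M\bm n_i/2$ with $|\bm n_i|=1$, and the field is along $z$, the equations are
\begin{equation}\label{LL}
\begin{aligned}
\partial_t\bm n_i&=\frac{2\gamma}{M}\,\bm n_i\times\frac{\delta W}{\delta\bm n_i}+\alpha\,\bm n_i\times\partial_t\bm n_i,\qquad
\bm m=\frac{\bm n_1+\bm n_2}{2},\quad \bm l=\frac{\bm n_1-\bm n_2}{2},\\
W&=\frac a2m^2+\frac{b_1}2l_x^2+\frac{b_3}2l_z^2+d_1m_zl_x-d_3m_xl_z-MHm_z+A(\nabla\bm l)^2+A'(\nabla\bm m)^2 .
\end{aligned}
\end{equation}
We assume $a,A,A'>0$ and $d_1^2>ab_1$. Relabelling the sublattices if necessary, we take $d_1<0$. Put
\[
\kappa=\frac{A'}A,\qquad p=\frac{d_1^2-ab_1}{a^2},\qquad d=\frac{|d_1|}a=\frac{H_d}{2H_E},\qquad h=\frac H{2H_E},\qquad H_E=\frac a{2M}.
\]
Lengths are measured in units of $(2A/a)^{1/2}$, and velocities in units of $c=\gamma(2Aa)^{1/2}/M$, except where $c$ is written explicitly.

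Equations \eqref{LL} are invariant under interchange of the sublattices combined with rotation by $\pi$ about $z$. They therefore admit the solutions
\[
\bm n_1=\bm n=\big(\sqrt{1-u^2}\cos\phi,\ \sqrt{1-u^2}\sin\phi,\ u\big),\qquad \bm n_2=(-n_x,-n_y,n_z).
\]
This is the Walker-type class of Ref.~\cite{Z}, with no restriction on the canting $u=m_z$. On this class $W/a=T+V$, where
\[
\begin{aligned}
T&=\tfrac12\big[(1-u^2)\phi'^2+g\,u'^2\big],\qquad g=\kappa+u^2/(1-u^2),\\
V&=\tfrac12u^2+\tfrac12(d^2-p)(1-u^2)\cos^2\phi-d\,u\sqrt{1-u^2}\cos\phi-hu .
\end{aligned}
\]
For a profile moving with velocity $v>0$, Eqs.~\eqref{LL} become exactly
\begin{equation}\label{TW}
\begin{aligned}
\big[(1-u^2)\phi'-vu\big]'&=V_\phi-\alpha v(1-u^2)\phi',\\
g\,u''+\tfrac12g_uu'^2&=V_u-u\phi'^2-v\phi'-\alpha vu'/(1-u^2).
\end{aligned}
\end{equation}

The two domains are the critical points $(\phi,u)=(0,u_*(h))$ and $(\pi,-u_*(-h))$ of $V$, where $u_*(h)\approx d+h$. Let $V_0$ and $V_\pi$ be the values of $V$ there. A \emph{wall} is a solution of \eqref{TW} that tends to these states as $x\to-\infty$ and $x\to+\infty$, respectively, with $\bm n'\to0$. We call it \emph{simple} if $\phi$ passes from $0$ to $\pi$, with $\phi'>0$, on some finite or infinite interval. Monotone walls are simple, but the tails of a simple wall may oscillate. Equations \eqref{TW} give the energy balance
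\begin{equation}\label{bal}
(T-V)'=-\alpha v|\bm n'|^2,\qquad \alpha v\int|\bm n'|^2dx=V_\pi-V_0=\int_{-h}^hu_*(h')\,dh' .
\end{equation}

\section{}

The sine-Gordon approximation gives a velocity that saturates at $c$~\cite{Z,BIS,BIC}.\footnote{The same limit governs current-driven walls in antiferromagnets~\cite{GJS,Sh}. Yang \emph{et al.}~\cite{Y} found numerically that a wall on a lattice can exceed $c$ while emitting spin waves. The walls found here are exponentially localized and emit none.} It fails when $1-v\sim\sqrt p$. To describe this region we set
\begin{equation}\label{scal}
\eta=p^{1/4},\quad v^2=1-\delta\eta^2,\quad d=D\eta^2,\quad \alpha=\Gamma\eta^3,\quad H=BH_0,\quad H_0=\frac{4\alpha H_E^2}{H_d}\,p^{1/4},
\end{equation}
so that $dh=\Gamma B\eta^4$. Throughout, $\kappa$ is fixed and $D$ lies in a compact subset of $(0,\infty)$. With $\xi=\eta x$ and $\tilde u=u-d\cos\phi-h$, define $U,Y,Z$ by
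\[
\tilde u=\eta U,\qquad g\,u'=\kappa\eta^2Y,\qquad v\tilde u-(1-u^2)\phi'=\eta^3Z .
\]
For bounded $U,Y,Z$ we have
\[
\begin{gathered}
V_\phi=(d\tilde u+p\cos\phi+dh)\sin\phi+O(\eta^5),\qquad V_u=\tilde u+O(\eta^4),\\
v\phi'=\eta U+\eta^3(U^3-\delta U-Z)+O(\eta^4).
\end{gathered}
\]
Hence \eqref{TW} takes the form
\begin{equation}\label{sys}
\begin{aligned}
\phi_\xi&=U+O(\eta^2),& \kappa Y_\xi&=Z+\delta U-2U^3+O(\eta),\\
U_\xi&=Y+O(\eta),& Z_\xi&=-\sin\phi\cos\phi+\Gamma(U-B\sin\phi)+O(\eta).
\end{aligned}
\end{equation}
The right-hand sides are analytic in all variables and parameters, including at $\eta=0$. The scaled energy is
\begin{equation}\label{I}
I=\frac{2(T-V+V_0)}{\eta^4}=\kappa Y^2-2UZ-\delta U^2+U^4-\sin^2\phi+2\Gamma B(\cos\phi-1)+O(\eta),
\end{equation}
and \eqref{bal} becomes
\begin{equation}\label{B}
B=\big(1+O(\eta)\big)\frac v{2\eta}\int|\bm n'|^2dx .
\end{equation}

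At $\eta=\Gamma=0$ we obtain the \emph{limit system}, which is equivalent to\footnote{Up to signs, this is the equation for a dislocation in an anharmonic chain, whose integrable case corresponds to $\kappa=1$~\cite{KK,KKS}.}
\begin{equation}\label{lim}
\kappa\phi_{\xi\xi\xi\xi}+6\phi_\xi^2\phi_{\xi\xi}-\delta\phi_{\xi\xi}+\sin\phi\cos\phi=0 .
\end{equation}
Its walls have $I=0$, and \eqref{B} reduces to $B=\frac12\int U^2d\xi$. Where $\phi_\xi=w(\phi)>0$, the relation $I=0$ reads
\begin{equation}\label{F}
\mathcal F[w]\equiv\kappa\,(w_\phi^2+2ww_{\phi\phi})+3w^2+\frac{\sin^2\phi}{w^2}=\delta .
\end{equation}

For $\kappa=1$ there is the solution $w=k\sin\phi$, with $\delta=k^2+k^{-2}$ and $B=k$. To leading order this is the curve $v(H)$ of Ref.~\cite{Z}, with its maximum $c(1-\sqrt p)$ at $H=H_0$. That curve was inferred from the decay rates in the tails by Schl\"omann's method~\cite{Sch}, assuming that a symmetric wall exists, and $A'$ does not appear in it.\footnote{At $\kappa=1$, Eqs.~\eqref{TW} are those of a biaxial ferromagnet in an oblique field, and the solution is essentially Walker's~\cite{SW}. Exact solutions for two sublattices were given by Eleonskii, Kirova and Kulagin~\cite{EKK}. We have not been able to consult the full text of that paper, and we claim no novelty for the formulas at $\kappa=1$. Existence of driven walls near static ones was proved for a ferromagnet in Ref.~\cite{LRS}.} To treat general $\kappa$ we define
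\begin{equation}\label{sigma}
\sigma(\kappa)=\frac12\,\inf_w\ \sup_{0<\phi<\pi}\mathcal F[w](\phi),
\end{equation}
where the infimum is over all positive $C^2$ functions on $(0,\pi)$.\footnote{The formula is analogous to that of Hadeler and Rothe for reaction--diffusion fronts~\cite{HR}. Using $\phi$ as the independent variable, and shooting to a symmetric kink, are standard for fourth-order equations~\cite{PT}. The use of minimal solutions to reach a turning point follows Ref.~\cite{CR}.}

\medskip\noindent\textbf{Theorem.} \emph{The following statements hold for Eqs.~\eqref{TW} when $\eta,\Gamma>0$ are sufficiently small.}

\emph{(a) Let $0<\kappa<9/4$. Then $\sigma\ge(3-2\sqrt\kappa)^{1/2}$. For any fixed $C,\epsilon>0$ there is no simple wall with $0<B\le C$ and $-C\le\delta\le2\sigma-\epsilon$.}

\emph{(b) Let $0<\kappa\le1$. Then $\sigma\le(3-2\kappa)^{1/2}$, and the threshold in (a) is sharp. There is a number $B_*\in[(2\sigma)^{-1/2},(2\sigma)^{1/2}]$ and a smooth family of simple walls, for $B$ in a fixed interval around $B_*$, whose velocity has the maximum}
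\begin{equation}\label{vm}
v_m=c\big[1-\big(\sigma+O(\eta+\Gamma)\big)\sqrt p\,\big]\quad\text{at}\quad H_m=\big(B_*+o(1)\big)H_0 .
\end{equation}
\emph{On any fixed compact subinterval, $dv/dH>0$ if it lies to the left of $B_*$, and $dv/dH<0$ if it lies to the right.}

\emph{(c) For every $\kappa>1$ there is $\epsilon>0$ such that a field $H=O(H_0)$ drives a simple wall with $v>c[1-(1-\epsilon)\sqrt p\,]$. For $\kappa\ge5$ such a wall exists with $v>c[1+\epsilon\sqrt p\,]$.}

\medskip
The condition that the tails have real decay rates is $\delta\ge2\sqrt\kappa$, which would suggest $v_m=c(1-\sqrt{\kappa p})$. The theorem shows that this condition is not sufficient for $\kappa<1$ and not necessary for $\kappa>1$.

\section{}

We begin with (a). Write $s=\sin\phi$ and $q=w^{3/2}$. The inequality $\mathcal F[w]\le\delta$ is then
\begin{equation}\label{q}
\tfrac{4\kappa}3q_{\phi\phi}+3q-\delta q^{-1/3}+s^2q^{-5/3}\le0 .
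\end{equation}
Let $\delta_+=\max(\delta,0)$ and $r=s^2/w^2$. Then
\[
\delta q^{-1/3}-s^2q^{-5/3}=\frac q{s^2}(\delta r-r^2)\le\frac{\delta_+^2}{4s^2}\,q .
\]
Multiply \eqref{q} by $\zeta^2/q$, with $\zeta$ of compact support, and integrate by parts. This gives
\[
\frac{4\kappa}3\int_0^\pi\zeta_\phi^2\,d\phi\ge\int_0^\pi\Big(3-\frac{\delta_+^2}{4s^2}\Big)\zeta^2\,d\phi .
\]
By Hardy's inequality the estimate extends to all $\zeta\in H^1_0(0,\pi)$. For $\kappa<9/4$ this space contains $\zeta=s^{3/(2\sqrt\kappa)}$, which satisfies
\[
-\frac{4\kappa}3\zeta_{\phi\phi}=\Big(3-\frac{3-2\sqrt\kappa}{s^2}\Big)\zeta .
\]
Hence $\delta_+^2/4\ge3-2\sqrt\kappa>0$, which is the lower bound on $\sigma$.

To pass to the full equations we must exclude walls that are much thinner than the scale \eqref{scal}.

\medskip\noindent\textbf{Lemma 1.} \emph{If $|\delta|$, $B$ and $\Gamma$ are bounded and $\eta$ is small, then $U,Y,Z$ are uniformly bounded on all walls.}

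\emph{Proof.} By \eqref{bal}, $T-V$ lies between $-V_0$ and $-V_\pi$, which are $O(\eta^4)$. Thus $T=u^2/2+O(\eta^2|u|+\eta^4)$. Since $T$ is comparable to $|\bm n'|^2$,
\[
|\bm n'|\le C(|u|+\eta^2),\qquad |u|\le C(|\bm n'|+\eta^2).
\]
Let $\mu=\max(\eta,\sup|u|)$. If $\mu>\eta$, then $|u|\ge\mu/2$ on an interval of length at least $1/C$. Now \eqref{B} gives $\mu^2\le C\eta$, so $\mu$ is small in every case.

Put $R=\eta^3Z=O(\mu)$. Then $v\phi'-\tilde u=-vR+O(\mu^3)$, and \eqref{TW} gives
\[
R'=d\sin\phi\,(v\phi'-\tilde u)+O(\mu^4)=O(\mu^2|R|+\mu^4),\qquad \kappa u''=vR+O(\mu^3).
\]
The second difference of $u$ with step $1/\mu$ is $O(\mu)$. Every interval of length $2/\mu$ therefore contains a point where $u''=O(\mu^3)$, and hence $R=O(\mu^3)$. Integrating $R'$ over such an interval gives $\sup|R|\le C(\mu\sup|R|+\mu^3)$. It follows that $R$ and $u''$ are $O(\mu^3)$ everywhere, and so $u'=O(\mu^2)$.

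If $\mu>\eta$, then $|u|\ge\mu/2$ on an interval of length at least $1/(C\mu)$, and \eqref{B} now gives $\mu\le C\eta$. $\square$

\medskip
We also use two properties of orbits of the limit system with $I=0$.

(i) If $U=0$ at a point where $0<\phi<\pi$, then $\kappa Y^2=\sin^2\phi>0$. The zero of $U$ is therefore nondegenerate, and $U$ changes sign.

(ii) If $U$ is bounded on a half-line, then $\phi$ cannot tend to a limit in $(0,\pi)$ along it. Indeed, $|Z_\xi|\le\frac12$, so the second-difference argument bounds $Z$, $Y_\xi$ and $Y$. Convergence of $\phi$ would then force $U,Y\to0$, contradicting $I=0$.

Suppose now that (a) fails along a sequence $\eta,\Gamma\to0$. Place $\xi=0$ at the point $\phi=\pi/2$ of the interval on which the wall passes from $0$ to $\pi$. By Lemma 1, a subsequence converges locally to an orbit of the limit system with $I=0$ and $\delta\le2\sigma-\epsilon$. On the maximal interval around $\xi=0$ where $0<\phi<\pi$, we have $U\ge0$. By (i), $U>0$ there, and by (ii), $\phi$ takes all values in $(0,\pi)$. We obtain a positive solution of \eqref{F} on $(0,\pi)$, so $\delta\ge2\sigma$. This contradiction proves (a).

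\section{}

Next we derive the conditions under which orbits of the limit system yield walls of the full equations. For $\delta>-2\sqrt\kappa$ the characteristic polynomial of \eqref{lim} at $\phi=0$ and $\pi$ is
\[
\kappa k^4-\delta k^2+1=(\sqrt\kappa\,k^2-\beta k+1)(\sqrt\kappa\,k^2+\beta k+1),\qquad\beta=(\delta+2\sqrt\kappa)^{1/2}.
\]
Both domains are thus hyperbolic equilibria with two-dimensional stable and unstable manifolds. By the stable manifold theorem, the local manifolds of \eqref{sys} depend analytically on the parameters.

Take a compact family of orbits of the limit system, labelled by $\lambda$, that leave the left domain and reach $\phi=\pi/2$ with $U>0$. Denote their values at that point by $U^-(\lambda)$ and $Y^-(\lambda)$. Their images under $(\xi,\phi)\to(-\xi,\pi-\phi)$ tend to the right domain and have $U^+=U^-$, $Y^+=-Y^-$. Both families persist for small $\eta$ and $\Gamma$.

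Since $\partial I/\partial Z=-2U+O(\eta)\ne0$, two such half-orbits join if their values of $U$, $Y$ and $I$ agree. By \eqref{bal}, the mismatch in $I$ is $\Gamma$ times a nonzero multiple of the mismatch in \eqref{B}. Walls are therefore obtained by solving
\begin{equation}\label{match}
U^-(\lambda)=U^+(\lambda'),\qquad Y^-(\lambda)=Y^+(\lambda'),\qquad B=\mathcal B(\lambda,\lambda').
\end{equation}
Here $\mathcal B$ is the right-hand side of \eqref{B}, evaluated on the two half-orbits. All these functions depend smoothly on $\delta,B,\eta,\Gamma$. At $\eta=\Gamma=0$ they are independent of $B$, and $\mathcal B=\frac12\int U^2d\xi$.

A wall close to a monotone wall of the limit system is simple. On a compact part of the wall, $\phi_\xi>0$ is preserved by continuity. In the left tail the local unstable manifold is a graph over $(\phi,\phi_\xi)$, close to $\sqrt\kappa\,\phi_{\xi\xi}=\beta\phi_\xi-\phi$. On this graph $\phi_{\xi\xi}<0$ wherever $\phi_\xi=0$ and $\phi>0$. Going backward in $\xi$, the derivative $\phi_\xi$ therefore cannot vanish before $\phi$ does. The right tail is treated in the same way.

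\section{}

Let $\kappa\le1$. The trial function $w=k\sin\phi$ gives
\[
\mathcal F=[\kappa+3(1-\kappa)s^2]k^2+k^{-2}\le(3-2\kappa)k^2+k^{-2}.
\]
Minimizing over $k$, we get $\sigma\le(3-2\kappa)^{1/2}$.

Now let $k=w/s$ vary along the wall, and put $y=k^{3/2}$ and $\tau=\ln\tan(\phi/2)$, so that $s=\operatorname{sech}\tau$. Equation \eqref{F} becomes
\begin{equation}\label{y}
\frac{4\kappa}{3s^2}(s^2y_\tau)_\tau+f(y,\tau)=0,\qquad f=[\kappa+3(1-\kappa)s^2]y-\delta y^{-1/3}+y^{-5/3}.
\end{equation}
A supersolution will mean a positive, continuous, piecewise $C^2$ function for which the left-hand side is nonpositive and whose corners are concave. Any $w$ with $\mathcal F[w]\le\delta$ gives one. For $\delta\ge2\sigma\ge2\sqrt\kappa$, let $k_-\le k_+$ be the positive roots of $\kappa k^4-\delta k^2+1$, and let $y_\pm=k_\pm^{3/2}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For each $\delta\ge2\sigma$, Eq.~\eqref{y} has a solution $y_\delta$ that lies below every supersolution. It is even and nondecreasing for $\tau<0$. It tends to $y_-$ as $|\tau|\to\infty$ and satisfies $k_-\le k\le\sqrt\delta$. Moreover,}
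\begin{equation}\label{Q}
Q(\chi)=\int s^2\Big[\frac{4\kappa}3\chi_\tau^2-f_y(y_\delta,\tau)\chi^2\Big]d\tau\ge0
\end{equation}
\emph{for all $\chi$ in $H^1(\mathbb R,s^2d\tau)$.}

\emph{Proof.} We have $f>0$ outside $[y_-,y_+]$. Where $f>0$, a supersolution is strictly concave in the variable $\rho=\int s^{-2}d\tau$, which ranges over the whole line. A positive, strictly concave function cannot lie below $y_-$ on an interval at whose finite endpoints it equals $y_-$, whether that interval is bounded, a half-line or the whole line. Hence every supersolution is at least $y_-$.

Let $\delta>2\sigma$. A supersolution exists by \eqref{sigma}, and $y_-$ is a subsolution. Monotone iteration on $[-L,L]$, starting from $y_-$ and with boundary values $y_-$, gives a solution below every supersolution. These solutions increase with $L$. Their limit is $y_\delta$, and it is even by minimality. For $\kappa=1$ it is the constant $y_-$.

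Suppose $y_\tau(\tau_1)<0$ for some $\tau_1<0$, and let $\tau_0\le0$ be the next zero of $y_\tau$. Then $y_{\tau\tau}(\tau_0)\ge0$, so $f(y(\tau_0),\tau_0)\le0$. Since $f$ is nondecreasing in $\tau$ for $\tau<0$, replacing $y$ by the constant $y(\tau_0)$ for $\tau\le\tau_0$ gives a supersolution. It is smaller than $y$ at $\tau_1$, which contradicts minimality.

Thus $y$ is bounded and has a limit at $-\infty$. Integrating \eqref{y}, we find
\begin{equation}\label{yt}
y_\tau=-\frac3{4\kappa s^2}\int_{-\infty}^\tau s^2f\,d\tau' .
\end{equation}
The limit must therefore be a zero of $f(\cdot,-\infty)$, and $y_\tau\to0$. If $\kappa<1$ and the limit were $y_+$, then $f>0$ everywhere, and $y$ would be positive and strictly concave in $\rho$ on the whole line. This is impossible, so the limit is $y_-$.

Multiply \eqref{F} by $w_\phi\ge0$ and integrate over $(0,\pi/2)$. The first term is the derivative of $\kappa ww_\phi^2$, which vanishes at both ends. Hence $w(\pi/2)^3\le\delta\,w(\pi/2)$, and $k\le k(\pi/2)\le\sqrt\delta$.

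By minimality $y_\delta$ increases as $\delta$ decreases. The bound just proved shows that it converges to a solution as $\delta\downarrow2\sigma$. This limit lies below every supersolution for $\delta=2\sigma$, since each of those lies above all the $y_\delta$. The preceding arguments apply to it as well.

Finally, suppose \eqref{Q} fails. Then on some $[-L,L]$ the principal Dirichlet eigenvalue of $Q$ is negative, with eigenfunction $\zeta>0$. For small $\epsilon>0$ the function $y_\delta-\epsilon\zeta$, with $\zeta$ extended by zero, is a smaller supersolution. This again contradicts minimality. $\square$

\medskip
Each $y_\delta$ defines a monotone wall of \eqref{lim}, with $B=\frac12\int s^2y_\delta^{2/3}d\tau$. Let $B_*$ be this value at $\delta=2\sigma$. Since $\int s^2d\tau=2$ and $k_-^2\ge1/\delta$, it obeys the bounds stated in (b).

\medskip\noindent\textbf{Lemma 3.} \emph{At each of these walls, the Jacobian of \eqref{match} with respect to $(\lambda,\lambda',\delta)$ is nonzero at $\eta=\Gamma=0$. Here $\lambda$ and $\lambda'$ are regular coordinates on the curves cut from the two invariant manifolds by $\phi=\pi/2$.}

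\emph{Proof.} Let $(\dot\lambda,\dot\lambda',\dot\delta)$ lie in the kernel. It produces a variation $\dot\phi(\xi)$ of the two half-orbits. Together with its derivatives, $\dot\phi$ is $O(e^{-(k_--\epsilon)|\xi|})$ for every $\epsilon>0$. Because $k\to k_-$, we also have $s\ge e^{-(k_-+\epsilon)|\xi|}$ for large $|\xi|$.

At fixed $\phi$ the variation of $w$ is $\dot\phi_\xi-w_\phi\dot\phi$. Hence the variation $\chi$ of $y$, and its derivative $\chi_\tau$, grow more slowly than any exponential. The first two equations in \eqref{match} make $\chi$ continuously differentiable at $\tau=0$. Linearizing \eqref{y} and the third equation gives
\begin{equation}\label{lin}
\frac{4\kappa}{3s^2}(s^2\chi_\tau)_\tau+f_y\chi=\dot\delta\,y^{-1/3},\qquad\int s^2y^{-1/3}\chi\,d\tau=0 .
\end{equation}
Multiplying the first relation by $s^2\chi$ and integrating, we get $Q(\chi)=0$.

By \eqref{Q}, $|\chi|$ then minimizes $Q$, so it is a $C^2$ solution of the homogeneous linear equation. Any zero of $|\chi|$ is a double zero. Thus $\chi$ either vanishes identically or has one sign, and the second relation in \eqref{lin} excludes the latter. So $\chi=0$ and $\dot\delta=0$. The variations of $U$ and $Y$ at $\phi=\pi/2$ vanish, and that of $Z$ vanishes because $I=0$. Hence $\dot\lambda=\dot\lambda'=0$. $\square$

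\medskip
We now apply the implicit function theorem to \eqref{match} at $\delta=2\sigma$. For $B$ near $B_*$ it gives a smooth family of simple walls with
\[
\delta=\delta_0(B)+O(\eta+\Gamma)\quad\text{in }C^1,
\]
where $\delta_0$ is analytic and $\delta_0(B_*)=2\sigma$. Every simple wall of the limit system gives a solution of \eqref{F} on $(0,\pi)$, so $\delta_0(B)\ge2\sigma$.

The function $\delta_0$ is not constant. Indeed, by Lemma 2 and Eqs.~\eqref{y} and \eqref{yt}, the walls $y_\delta$ have $U,Y,Z=O(\sin\phi)$, uniformly for $\delta$ near $2\sigma$. They therefore converge uniformly to the wall $y_{2\sigma}$ as $\delta\downarrow2\sigma$. By local uniqueness they belong to the family just constructed.

A nonconstant analytic function with a minimum at $B_*$ has a derivative of the sign of $B-B_*$ nearby. Since $v=(1-\delta\sqrt p)^{1/2}$, this proves (b). Lemma 3 also shows that each $\delta>2\sigma$ is realized, up to $O(\eta+\Gamma)$, by a driven wall.

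The same calculation gives the behavior on both sides of $\kappa=1$. Apply the implicit function theorem at $\kappa=B=1$, where $y=1$ and $f_y=0$, with $\kappa$ as a parameter. The derivative with respect to $\kappa$ satisfies
\[
\frac4{3s^2}(s^2\chi_\tau)_\tau+1-3s^2=\dot\delta .
\]
Integration with weight $s^2$ gives $\dot\delta=-1$. Thus there are simple walls with $\delta=2-(\kappa-1)+O((\kappa-1)^2)$. This agrees to first order with the lower bound $2(3-2\sqrt\kappa)^{1/2}$ in (a). The coefficient of $\sqrt p$ in the limiting velocity is therefore
\begin{equation}\label{slope}
1-\tfrac12(\kappa-1)+O\big((\kappa-1)^2\big).
\end{equation}
Its slope is opposite to that of the value $\sqrt\kappa$ suggested by the tails.

\section{}

To prove (c) we take $\delta=2$ for $1<\kappa<5$, and $\delta=0$ for $\kappa\ge5$. In both cases $\delta^2<4\kappa$, so the tails oscillate. We construct the tail variationally and the core by shooting. Put
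\[
\hat\delta=\delta/\sqrt\kappa,\qquad \beta_2^2=\hat\delta-0.6/\kappa+1.78 .
\]

\medskip\noindent\textbf{Lemma 4.} \emph{For $0\le\lambda\le0.53\,\kappa^{-1/4}$, Eq.~\eqref{lim} has a solution on $\xi\le0$ that tends to zero at $-\infty$, depends continuously on $\lambda$ in $H^4$, and satisfies}
\[
\phi(0)=0,\qquad\phi_\xi(0)=\lambda,\qquad\phi_{\xi\xi}(0)\ge\kappa^{-1/4}\beta_2\lambda .
\]

\emph{Proof.} In this proof primes denote derivatives with respect to $X=\kappa^{-1/4}\xi$, and $\omega=\kappa^{1/4}\lambda\le0.53$. Equation \eqref{lim} is the Euler equation of
\[
\mathcal A=\int_{-\infty}^0\big(\phi''^2+\hat\delta\phi'^2-\phi'^4/\kappa+\sin^2\phi\big)dX,\qquad\phi(0)=0,\quad\phi'(0)=\omega .
\]
Modify $\sin^2\phi$ for $|\phi|>0.6$, and $\phi'^4$ for $|\phi'|>0.6$, by continuing their second derivatives as constants. We have $\cos1.2>0.36$ and $\hat\delta-2.16/\kappa>-0.44$. Half the second variation is therefore at least $\int(\zeta''^2-0.44\,\zeta'^2+0.36\,\zeta^2)$. This form is coercive, because $\int\zeta'^2\le\|\zeta\|_2\|\zeta''\|_2$. The modified functional thus has a unique minimizer, which depends continuously on $\omega$ in $H^2$ and vanishes at $\omega=0$.

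We show that the modification is never reached. For any $\beta,\nu>0$, integration by parts gives
\begin{equation}\label{sq}
\int_{-\infty}^0\big[\phi''^2+(\beta^2-2\nu)\phi'^2+\nu^2\phi^2\big]dX=\beta\omega^2+\int_{-\infty}^0(\phi''-\beta\phi'+\nu\phi)^2dX .
\end{equation}
The modified integrand is at most $\phi''^2+\hat\delta\phi'^2+\phi^2$. Testing with the solution of $\phi''-\beta_0\phi'+\phi=0$, where $\beta_0^2=\hat\delta+2$, shows that the minimum is at most $\beta_0\omega^2$.

Suppose the minimizer satisfies $|\phi|,|\phi'|\le0.6$. Its integrand is then bounded below by that of \eqref{sq}, with $\nu=0.94$ and $\beta^2=\beta_1^2=\hat\delta-0.36/\kappa+1.88$. Hence $e=\phi''-\beta_1\phi'+\nu\phi$ obeys $\int e^2\le(\beta_0-\beta_1)\omega^2$. Moreover,
\[
\frac{\beta_0^2}{\beta_1^2}=1+\frac{0.12+0.36/\kappa}{\beta_1^2}\le1.14,
\]
since $\beta_1^2\ge1.88+1.64/\kappa$ for $\delta=2$, and $\beta_1^2\ge1.8$ for $\delta=0$, $\kappa\ge5$. Thus $\beta_0\le1.07\beta_1$. Now
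\[
(\phi'^2+\nu\phi^2)'=2\phi'(\beta_1\phi'+e)\ge-e^2/(2\beta_1).
\]
Integrating from $X$ to $0$ gives $\phi'^2+\nu\phi^2\le1.035\,\omega^2<0.291$. So $\phi'^2<0.3$ and $|\phi|<0.56$, strictly inside the assumed bounds. By continuity in $\omega$, these estimates hold for all $\omega\le0.53$. The minimizer therefore solves \eqref{lim}, and the equation upgrades continuity in $H^2$ to continuity in $H^4$.

Finally, multiply the equation by $\phi$ and integrate:
\[
\omega\,\phi''(0)=\int_{-\infty}^0\big(\phi''^2+\hat\delta\phi'^2-2\phi'^4/\kappa+\phi\sin\phi\cos\phi\big)dX .
\]
For $|\phi|\le0.56$ we have $\phi\sin\phi\cos\phi\ge(0.89\,\phi)^2$. By \eqref{sq} with $\nu=0.89$ and $\beta=\beta_2$, the right-hand side is at least $\beta_2\omega^2$. $\square$

\medskip
For the core we use a barrier on $0\le\phi\le\pi/2$. With $\theta=\pi/2-\phi$, let
\[
\bar w=\begin{cases}\cos(\theta/\sqrt\kappa),&1<\kappa\le2,\\ \cos^{2/3}(\sqrt3\,\theta/2),&2<\kappa<5,\\ (\kappa-3)^{-1/4}\cos^{2/3}(\sqrt3\,\theta/2),&\kappa\ge5 .\end{cases}
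\]
This function is positive and increasing in $\phi$, and $\bar w_\phi(\pi/2)=0$. We claim that
\begin{equation}\label{bar}
\mathcal F[\bar w]\le\delta,\qquad\kappa^{1/4}\bar w(0)\le0.53,\qquad\sqrt\kappa\,\bar w_\phi(0)^2<\beta_2^2 .
\end{equation}

In the first case, $\mathcal F[\bar w]=1+\cos^2\theta/\bar w^2\le2$. In the other two, write $\bar w=N\cos^{2/3}(\sqrt3\,\theta/2)$. The Taylor series of $-\ln\cos\theta$ has positive coefficients, so $\cos^{4/3}(\sqrt3\,\theta/2)\ge\cos\theta$. Hence
\[
\mathcal F[\bar w]=(3-\kappa)\bar w^2+\cos^2\theta/\bar w^2\le(3-\kappa+N^{-4})\bar w^2\le\delta .
\]
The second inequality in \eqref{bar} follows from $\cos(\pi/\sqrt8)<0.4441$ and $\cos^{2/3}(\sqrt3\,\pi/4)<0.3522$. For the third, note that $\bar w_\phi(0)^2<0.91N^2$ in the last two cases. In the three cases the left-hand side is then at most $1$, $2.04$ and $1.44$, while $\beta_2^2$ is at least $1.78$, $2.55$ and $1.66$.

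Continue each tail of Lemma 4, with $\lambda>0$, forward from $\xi=0$ until either $U=0$ or $\phi=\pi/2$. We call this piece the \emph{stroke}. It solves \eqref{F}, with $w(0)=\lambda$. By (i) and (ii) of Sec.~III, a stroke with $w\le\bar w$ ends in finite time, and its endpoint varies continuously with $\lambda$.

For small $\lambda$ the oscillatory linearization shows that the stroke ends at small $\phi$ and lies strictly below $\bar w$. For $\lambda=\bar w(0)$ it does not lie strictly below $\bar w$. There is thus a first value $\lambda_2$ at which the stroke touches $\bar w$ from below.

The contact cannot occur at $\phi=0$, because Lemma 4 and \eqref{bar} give $w_\phi(0)>\bar w_\phi(0)$. It cannot occur at an interior point either. By \eqref{q}, the difference $\bar w^{3/2}-w^{3/2}\ge0$ is a supersolution of a linear second-order equation. The strong maximum principle would make it vanish identically, and so also at $\phi=0$. The contact is therefore at $\phi=\pi/2$, where Hopf's lemma gives $w_\phi>0$. Thus
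\[
U^-(\lambda_2)=\bar w(\pi/2),\qquad Y^-(\lambda_2)>0 .
\]

Let $\lambda_0$ be the supremum of those $\lambda<\lambda_2$ whose strokes do not reach $\pi/2$ with $U>0$. The stroke $\lambda_0$ ends with $U=0$ exactly at $\pi/2$. By (i), $U^-\to0$ and $Y^-\to-\kappa^{-1/2}$ as $\lambda\downarrow\lambda_0$. Choose a small level $U_1>0$, and let $\lambda_1<\lambda_2$ be the last value with $U^-=U_1$. Then
\[
U^-(\lambda_1)<U^-(\lambda)<U^-(\lambda_2)\quad(\lambda_1<\lambda<\lambda_2),\qquad Y^-(\lambda_1)<0<Y^-(\lambda_2).
\]

At $\eta=\Gamma=0$, the solutions of \eqref{match} are the zeros of the map
\[
(\lambda,\lambda',B)\mapsto\big(U^-(\lambda)-U^-(\lambda'),\ Y^-(\lambda)+Y^-(\lambda'),\ B-\mathcal B\big).
\]
Consider it on $[\lambda_1,\lambda_2]^2\times[0,B_1]$, with $B_1>\max\mathcal B$. On the boundary of the square, the first component has the sign of $\lambda-\lambda'$. It vanishes there only at two corners, where the second component has the sign of $\lambda+\lambda'-\lambda_1-\lambda_2$. The third component is negative at $B=0$ and positive at $B=B_1$.

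The linear homotopy to $(\lambda-\lambda',\ \lambda+\lambda'-\lambda_1-\lambda_2,\ B-B_1/2)$ therefore has no zero on the boundary, and the Brouwer degree is nonzero. The degree is unchanged if $\delta$ is lowered by a small fixed amount and $\eta,\Gamma$ are made small and positive. Hence \eqref{match} has a solution with $0<B<B_1$, and with $\delta$ strictly below $2$ (for $1<\kappa<5$) or strictly below $0$ (for $\kappa\ge5$). The strokes cross $\phi=0$ transversally, so the resulting wall is simple. This proves (c).

\section{}

For YFeO$_3$, Ref.~\cite{Z} quotes $H_E=6.4\times10^6$~Oe, $H_d=10^5$~Oe, $p\approx10^{-4}$, $c\approx2\times10^6$~cm/s and $H_0\approx4\times10^3$~Oe. These values correspond to $\eta\approx0.1$, $\Gamma\approx0.02$ and $D\approx0.8$, which is the kind of regime treated here. To leading order, $c-v_m=2\times10^4\,\sigma$~cm/s, and the theorem gives the following bounds on $\sigma$:
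\[
\begin{array}{c|ccccc}
A'/A&1&0.8&0.5&0.25&0.01\\\hline
\sigma&1&1.10\text{--}1.19&1.25\text{--}1.42&1.41\text{--}1.59&1.67\text{--}1.73
\end{array}
\]
Both bounds tend to $\sqrt3$ as $A'/A\to0$. The gap between $c$ and the maximum velocity then approaches $3.5\times10^4$~cm/s, which is $\sqrt3$ times the value in Ref.~\cite{Z}. For all $0<A'\le A$, the leading-order field $H_m$ lies between $2\times10^3$ and $7.5\times10^3$~Oe.

These figures are asymptotic: the constants in the remainders have not been computed, and they depend on $\kappa$. The exclusion of faster walls in (a) concerns simple walls with $H=O(H_0)$ and $v=c[1+O(\sqrt p)]$. Within that range no such wall reaches $c$ for $A'/A<9/4$, and some exceed it for $A'/A\ge5$. The exact ratio at which this begins, the case $A'\le0$, and the stability of the walls are not determined here.

\end{document}
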